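\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[A short proof of the Huang--Li theorem]{A short proof of the Liouville theorem for high order degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang and Li on nonnegative solutions of
\[
(-A)^pu=u^\alpha\ \text{ in }\mathbb R^{n+1}_+,\qquad A=y\partial_y^2+a\partial_y+\Delta_x,\quad a\ge1,
\]
covering both subcritical nonexistence and critical classification. After at most two variables are added, a single test function turns the problem into an integral equation with the ordinary Riesz kernel. One moving sphere argument then settles both cases.
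\end{abstract}
\maketitle

\section{Introduction}

The model for the problem studied here is the equation
\begin{equation}\label{LE}
-\Delta u=u^\alpha,\quad u\ge0\quad\text{in }\mathbb R^n,\ n\ge3.
\end{equation}
Its positive solutions for $\alpha=\frac{n+2}{n-2}$ were determined by Gidas, Ni and Nirenberg \cite{GNN} under a decay condition, and by Caffarelli, Gidas and Spruck \cite{CGS} in general. For $1<\alpha<\frac{n+2}{n-2}$ there are none, by Gidas and Spruck \cite{GS}. Lin \cite{Lin} and Wei and Xu \cite{WX} extended these results to powers of the Laplacian. Chen, Li and Ou \cite{CLO} and Y.\,Y.~Li \cite{Li} treated the corresponding integral equations.

A degenerate counterpart of \eqref{LE} is obtained by replacing $\Delta$ with
\[
A=y\partial_y^2+a\partial_y+\Delta_x,\qquad (x,y)\in\mathbb R^{n+1}_+=\mathbb R^n\times(0,\infty).
\]
This operator appears in the study of Alexandrov--Nirenberg surfaces \cite{HHH}. Huang \cite{H} settled the second order equation, and Huang and Li \cite[Theorem 1.1]{HL} proved the following result for every order. It requires no boundary condition and no condition at infinity.

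\begin{theorem}\label{main}
Let $n,p\ge1$ be integers, $a\ge1$ and $2p<n+2a$. Suppose that $0\le u\in C^{2p}(\overline{\mathbb R^{n+1}_+})$ solves
\begin{equation}\label{eq}
(-A)^pu=u^\alpha\quad\text{in }\mathbb R^{n+1}_+.
\end{equation}
\begin{itemize}
\item[(1)] If $1<\alpha<\frac{n+2a+2p}{n+2a-2p}$, then $u\equiv0$.
\item[(2)] If $\alpha=\frac{n+2a+2p}{n+2a-2p}$ and $u\not\equiv0$, then there are $x_0\in\mathbb R^n$ and $t>0$ such that
\[
u(x,y)=c_0\left(\frac{t}{t^2+4y+|x-x_0|^2}\right)^{\frac{n+2a-2p}2},\qquad
c_0^{\alpha-1}=\prod_{j=-p}^{p-1}(n+2a+2j).
\]
\end{itemize}
\end{theorem}

When $2a$ is an integer, this follows from \cite{WX} in $\mathbb R^{n+2a}$. For general $a$ and $p$, the only earlier proof we know is the one in \cite{HL}. It shows by an iteration that the functions $(-A)^iu$ are positive, and transfers this property to the Kelvin transform through a divergence identity in a punctured ball. It then moves planes for a system of $p$ equations, using degenerate maximum principles and expansions at infinity, and refers to \cite{CLO} for the explicit formula. The proof below needs none of these steps and relies only on calculus and basic integration theory.

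Throughout the paper we write
\[
N=n+2a,\qquad s=N-2p>0,\qquad \tau=N+2p-\alpha s,
\]
so that $\tau>0$ in case (1) and $\tau=0$ in case (2). Put
\[
m=3\ \text{ if }a>1,\qquad m=2\ \text{ if }a=1,\qquad k=2a-m>-1.
\]
For $X=(x,z)\in\mathbb R^n\times\mathbb R^m$ define
\begin{equation}\label{lift}
U(X)=u\Big(x,\frac{|z|^2}4\Big),\qquad d\mu=|z_m|^k\,dX.
\end{equation}
We use two coordinate subspaces $P\subset H$ of $\mathbb R^{n+m}$. The space $P=\mathbb R^{n+1}$ has coordinates $(x,z_1)$, and $H=\mathbb R^{n+2}$ has coordinates $(x,z_1,z_2)$. If $a=1$, then $H$ is the whole space and $\mu$ is Lebesgue measure. Seen from any point of $H$, the measure $\mu$ has dimension $N$. This leads to the first step of the proof.

\begin{theorem}\label{rep}
Let $u$ be as in Theorem \ref{main}, with any $\alpha>1$. There is a constant $\gamma=\gamma(n,a,p)>0$ such that
\begin{equation}\label{IE}
U(X)=\gamma\int_{\mathbb R^{n+m}}\frac{U(Y)^\alpha}{|X-Y|^s}\,d\mu(Y)\qquad\text{for all }X\in H.
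\end{equation}
\end{theorem}

The main observation is that an equation valid only on $H$ is enough to move spheres centered on $P$. Call a function \emph{axial} if it is invariant under the orthogonal maps of the variables $(z_2,\dots,z_m)$. These maps fix $P$ pointwise, and every point is sent into $H$ by one of them. The function $U$ is axial, and so is
\[
U_{b,\lambda}(X)=\Big(\frac{\lambda}{|X-b|}\Big)^sU\Big(b+\frac{\lambda^2(X-b)}{|X-b|^2}\Big),\qquad b\in P,\ \lambda>0.
\]
It therefore suffices to compare $U$ and $U_{b,\lambda}$ on $H$. This gives the second step.

\begin{theorem}\label{alt}
Let $\alpha>1$ and $\tau\ge0$. Let $U$ be a positive, continuous, axial function on $\mathbb R^{n+m}$ satisfying \eqref{IE}. Then at each $b\in P$ one of the following holds:
\begin{itemize}
\item[(i)] $r\mapsto r^{s/2}U(b+r\theta)$ is nondecreasing on $(0,\infty)$ for every unit vector $\theta$;
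\item[(ii)] $\tau=0$, and $U_{b,\lambda}=U$ in $\mathbb R^{n+m}\setminus\{b\}$ for some $\lambda>0$.
\end{itemize}
\end{theorem}

Every point $(x,y)$ of the closed half space corresponds to a center $(x,2\sqrt y)\in P$. For this reason Theorem \ref{alt} determines all of $u$, and not just its boundary values.

Several ingredients come from earlier work. One extra variable is already added in \cite{H,HL}, and weighted integrals over spheres are used in \cite{HL}. The role of our second extra variable is to keep the kernel a pure power. Integrating out the angle in the $(z_2,z_3)$-plane would produce a kernel of the type known from Weinstein's potential theory \cite{W}. For $(-\Delta)^p$, the passage to an integral equation through integral estimates is due to Caristi, D'Ambrosio and Mitidieri \cite{CDM}; see also Ng\^o and Ye \cite{NY}. The cutoff is that of Mitidieri and Pohozaev \cite{MP}, and we obtain the estimate and the representation from one identity. The moving sphere scheme and the calculus arguments of Section \ref{s5} follow Li and Zhu \cite{LZhu}, Li and Zhang \cite{LZha} and, most closely, Y.\,Y.~Li \cite{Li}. Comparison on sets of small measure goes back to \cite{BN}, and to \cite{CLO} for integral equations. Dou, Sun, Wang and Zhu \cite{DSWZ} use spheres centered on the boundary for second order weighted equations. Our contribution is the reduction to \eqref{IE}, which lets these Euclidean arguments run for every real $a\ge1$. Everything we use is proved below.

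Section \ref{s2} records the equation for $U$ and a Green formula. Theorems \ref{rep} and \ref{alt} are proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{main} is deduced in Section \ref{s5}.

\section{Preliminary results}\label{s2}

On $\mathbb R^{n+m}$ consider the operator
\[
L=\Delta+\frac k{z_m}\partial_{z_m}=|z_m|^{-k}\operatorname{div}\big(|z_m|^k\nabla\,\cdot\,\big).
\]
Identities involving $L$ are understood off the $\mu$-null set $\{z_m=0\}$.

\begin{lemma}\label{l:lift}
For $0\le i\le p$ let $U_i(X)=((-A)^iu)(x,|z|^2/4)$. Then $U_i\in C^{2p-2i}(\mathbb R^{n+m})$ is even in $z_m$, and
\[
U_0=U,\qquad -LU_i=U_{i+1}\quad(0\le i<p),\qquad U_p=U^\alpha.
\]
\end{lemma}

\begin{proof}
The regularity holds because the coefficients of $A$ and the map $z\mapsto y=|z|^2/4$ are polynomials. If $V(X)=v(x,|z|^2/4)$ with $v\in C^2$, then $\Delta_zV=yv_{yy}+\frac m2v_y$ and $z_m^{-1}\partial_{z_m}V=\frac12v_y$. Since $m+k=2a$, we get $LV=(Av)(x,|z|^2/4)$.
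\end{proof}

Translations along $H$ preserve $L$ and $\mu$. Fix $X\in H$ and write $Y=X+r\theta$ with $|\theta|=1$. Then
\begin{equation}\label{polar}
d\mu(Y)=r^{N-1}dr\,d\sigma(\theta),\qquad L\Phi=\Phi''+\frac{N-1}r\Phi'\quad\text{for }\Phi=\Phi(r).
\end{equation}
Here $d\sigma=|\theta_m|^kdS$ on the unit sphere. Its total mass $\omega$ is finite because $k>-1$.

\begin{lemma}\label{l:green}
Let $f\in C^2(\mathbb R^{n+m})$ be even in $z_m$. Let $\Phi(r)$ be smooth for $r>0$ and zero for large $r$. Then for $\varepsilon>0$,
\begin{equation}\label{green}
\int_{r>\varepsilon}(fL\Phi-\Phi Lf)\,d\mu=\varepsilon^{N-1}\int\big(\Phi\,\partial_rf-f\,\Phi'\big)\Big|_{r=\varepsilon}\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
For $a=1$ this is the usual Green formula. For $a>1$, apply the divergence theorem to $|z_3|^k(f\nabla\Phi-\Phi\nabla f)$ on $\{r>\varepsilon,\ |z_3|>\delta\}$. Both $f$ and $\Phi$ are even in $z_3$, so their $z_3$-derivatives are $O(\delta)$ on bounded parts of the flat boundary $|z_3|=\delta$. The flux through this boundary is thus $O(\delta^{k+1})$, which vanishes as $\delta\to0$.
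\end{proof}

\section{The integral representation}\label{s3}

\noindent{\bf The proof of Theorem \ref{rep}}:
Fix $X\in H$ and let $r=|Y-X|$. Take a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Take an integer $q>2p$ with $(q-2p)\alpha\ge q$. For $R\ge1$ set
\[
\eta_R=\eta(r/R),\qquad \Phi_j=(-L)^j\big(r^{-s}\eta_R^q\big),\qquad J(R)=R^{-N}\int\eta_R^{q-2p}\,U\,d\mu.
\]
Constants $C$ below do not depend on $R$.

By \eqref{polar}, $-Lr^{-\beta}=\beta(N-2-\beta)r^{-\beta-2}$. Hence for $0<r\le R$,
\[
\Phi_j=d_j\,r^{-s-2j},\qquad d_0=1,\quad d_{j+1}=(s+2j)(2p-2-2j)\,d_j.
\]
In particular $d_0,\dots,d_{p-1}>0$, and $\Phi_p=0$ for $0<r\le R$. On radial functions $L^p$ is a linear combination of the operators $r^{i-2p}\partial_r^i$ with $i\le2p$. The Leibniz rule on $R\le r\le2R$ therefore gives
\begin{equation}\label{err}
|\Phi_p|\le CR^{-N}\eta_R^{q-2p}\qquad\text{for all }r>0.
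\end{equation}

Apply \eqref{green} with $\Phi=\Phi_j$ and $f=U_{p-1-j}$, where $0\le j\le p-1$. By Lemma \ref{l:lift}, for $\varepsilon<R$,
\[
\int_{r>\varepsilon}\big(\Phi_jU_{p-j}-\Phi_{j+1}U_{p-1-j}\big)\,d\mu
=d_j\,\varepsilon^{2p-2-2j}\int\big(\varepsilon\,\partial_rf+(s+2j)f\big)\Big|_{r=\varepsilon}d\sigma.
\]
As $\varepsilon\to0$, the right side tends to $0$ if $j<p-1$. If $j=p-1$, it tends to $\gamma^{-1}U(X)$, where
\begin{equation}\label{gamma}
\gamma^{-1}=\omega(N-2)d_{p-1}=\omega\,2^{p-1}(p-1)!\prod_{j=1}^p(N-2j).
\end{equation}
The left sides telescope when summed over $j$. With \eqref{err} we obtain
\begin{equation}\label{key}
\Big|\int r^{-s}\eta_R^q\,U^\alpha d\mu-\gamma^{-1}U(X)\Big|=\Big|\int\Phi_p\,U\,d\mu\Big|\le CJ(R).
\end{equation}

This estimate controls its own error term. The cutoff is supported in $\{r\le2R\}$, a set of measure $CR^N$. H\"older's inequality, the choice of $q$ and \eqref{key} give
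\[
J(R)^\alpha\le CR^{-N}\int\eta_R^q\,U^\alpha d\mu\le CR^{-2p}\int r^{-s}\eta_R^q\,U^\alpha d\mu\le CR^{-2p}\big(U(X)+J(R)\big).
\]
Since $\alpha>1$, this shows first that $J(R)$ is bounded, and then that $J(R)\to0$ as $R\to\infty$. Monotone convergence in \eqref{key} now yields \eqref{IE}.\qed

\begin{remark}
The positivity of $(-A)^iu$ is not needed here, but it comes from the same computation. For $1\le i\le p-1$, start from $r^{-s-2i}\eta_R^q$. The surviving boundary term is then the one with $f=U_i$, and the error is $O(R^{-2i}J(R))$. Hence $U_i(X)=\gamma d_i\int|X-Y|^{-s-2i}U(Y)^\alpha d\mu(Y)$ for $X\in H$.
\end{remark}

\section{Moving spheres in the extended space}\label{s4}

In this section $U$ is as in Theorem \ref{alt}. The hypotheses are invariant under translations along $P$, so we take $b=0$. Write $X^\lambda=\lambda^2X/|X|^2$ and
\[
V_\lambda=U_{0,\lambda},\qquad B_\lambda=\{0<|X|<\lambda\},\qquad E_\lambda=\{X\in B_\lambda: V_\lambda(X)<U(X)\}.
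\]
Because $V_\lambda-U$ is axial,
\begin{equation}\label{axial}
V_\lambda-U\ \text{ takes the same set of values on }B_\lambda\text{ as on }B_\lambda\cap H.
\end{equation}

\begin{lemma}\label{l:diff}
Let $F_\lambda(Y)=(\lambda/|Y|)^\tau V_\lambda(Y)^\alpha-U(Y)^\alpha$. For $X\in B_\lambda\cap H$,
\begin{equation}\label{diff}
V_\lambda(X)-U(X)=\gamma\int_{B_\lambda}G_\lambda(X,Y)F_\lambda(Y)\,d\mu(Y),
\end{equation}
with a kernel satisfying $0<G_\lambda(X,Y)\le|X-Y|^{-s}$.
\end{lemma}

\begin{proof}
For $X,Y\ne0$ put $D(X,Y)=\frac{|Y|}\lambda|X-Y^\lambda|$. Expanding the square gives
\begin{equation}\label{D}
D(X,Y)^2=|X-Y|^2+\lambda^{-2}(\lambda^2-|X|^2)(\lambda^2-|Y|^2).
\end{equation}
So $D$ is symmetric, and consequently
\begin{equation}\label{swap}
|X^\lambda-Y|=\frac\lambda{|X|}D(X,Y),\qquad D(X^\lambda,Y)=\frac\lambda{|X|}|X-Y|.
\end{equation}
In the part of \eqref{IE} where $|Y|>\lambda$, substitute $Y^\lambda$ for $Y$. This multiplies $d\mu$ by $(\lambda/|Y|)^{2(n+m)+2k}=(\lambda/|Y|)^{2N}$. Since $2N-s-\alpha s=\tau$, we find for all $X\in H\setminus\{0\}$ that
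\[
U(X)=\gamma\int_{B_\lambda}\left(\frac{U(Y)^\alpha}{|X-Y|^s}+\frac{(\lambda/|Y|)^\tau V_\lambda(Y)^\alpha}{D(X,Y)^s}\right)d\mu(Y).
\]
Apply this at $X^\lambda\in H$ and multiply by $(\lambda/|X|)^s$. By \eqref{swap}, $V_\lambda(X)$ equals the same integral with the two denominators exchanged. All terms are nonnegative with finite integrals, so we may subtract. This gives \eqref{diff} with $G_\lambda=|X-Y|^{-s}-D^{-s}$, which is positive on $B_\lambda\times B_\lambda$ by \eqref{D}.
\end{proof}

The next lemma serves both to start the spheres and to keep them moving.

\begin{lemma}\label{l:small}
For each $R>0$ there is $\delta>0$ such that $E_\lambda$ is empty whenever $\lambda\le R$ and $\mu(E_\lambda)<\delta$.
\end{lemma}

\begin{proof}
Let $K=\alpha\sup_{B_R}U^{\alpha-1}$ and $M=\sup_{B_\lambda}(U-V_\lambda)^+$. Since $V_\lambda>0$, we have $M\le\sup_{B_R}U<\infty$. As $\tau\ge0$, we have $-F_\lambda\le U^\alpha-V_\lambda^\alpha$ in $B_\lambda$. Thus $-F_\lambda\le KM$ on $E_\lambda$, and $-F_\lambda\le0$ on the rest of $B_\lambda$. For $X\in B_\lambda\cap H$ and any $\rho>0$, Lemma \ref{l:diff} gives
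\[
U(X)-V_\lambda(X)\le\gamma KM\int_{E_\lambda}\frac{d\mu(Y)}{|X-Y|^s}\le\gamma K\Big(\frac{\omega\rho^{2p}}{2p}+\frac{\mu(E_\lambda)}{\rho^{s}}\Big)M.
\]
In the last step we split the integral at $|X-Y|=\rho$ and used \eqref{polar}. Choose $\rho$, and then $\delta$, so small that the coefficient of $M$ is at most $\frac12$. By \eqref{axial}, $M\le M/2$. Hence $M=0$.
\end{proof}

\noindent{\bf The proof of Theorem \ref{alt}}:
Assume that (ii) fails, and let
\[
\Lambda=\{\lambda>0: V_\lambda\ge U\text{ in }B_\lambda\}.
\]
This set is closed in $(0,\infty)$ by continuity. It contains all small $\lambda$ by Lemma \ref{l:small}, since $\mu(B_\lambda)\to0$ as $\lambda\to0$. We show that it is open.

Let $\lambda\in\Lambda$, so that $F_\lambda\ge V_\lambda^\alpha-U^\alpha\ge0$ in $B_\lambda$. If $F_\lambda$ vanished identically there, we would have $\tau=0$ and $V_\lambda=U$ in $B_\lambda$. The identity $(V_\lambda-U)(X)=(\lambda/|X|)^s(U-V_\lambda)(X^\lambda)$ would then give (ii). So $F_\lambda>0$ on a nonempty open subset of $B_\lambda$. By \eqref{diff} and \eqref{axial}, $V_\lambda>U$ throughout $B_\lambda$. Hence any fixed $Y$ with $|Y|\ne\lambda$ lies outside $E_{\lambda'}$ for all $\lambda'$ close enough to $\lambda$. By dominated convergence, $\mu(E_{\lambda'})\to0$ as $\lambda'\to\lambda$. Lemma \ref{l:small} now shows that $\Lambda$ contains a neighborhood of $\lambda$.

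Therefore $\Lambda=(0,\infty)$. Given $0<r_1<r_2$, take $\lambda=\sqrt{r_1r_2}$. The inequality $U(r_1\theta)\le V_\lambda(r_1\theta)$ reads $r_1^{s/2}U(r_1\theta)\le r_2^{s/2}U(r_2\theta)$, which is (i).\qed

\section{Nonexistence and classification}\label{s5}

\noindent{\bf The proof of Theorem \ref{main}}:
Let $\alpha>1$, $\tau\ge0$ and $u\not\equiv0$. By Theorem \ref{rep}, $U$ is positive on $H$. Being axial, it is positive everywhere, and Theorem \ref{alt} applies.

If (i) holds at some $b$, then $U(X)\ge c|X|^{-s/2}$ for large $|X|$, with $c>0$. If (ii) holds at some $b$, then $U(X)=O(|X|^{-s})$ at infinity. These are incompatible, so the same alternative holds at every $b\in P$.

Suppose it is (i). Differentiating in $r$ gives
\[
\frac s2\,U(X)+(X-b)\cdot\nabla U(X)\ge0\qquad\text{for all }X,b\in P.
\]
A nonnegative affine function of $b\in P$ is constant, so $\nabla U(X)$ is orthogonal to $P$. Thus $U$ is constant on $P$, which means that $u$ is a positive constant. This contradicts \eqref{eq}.

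Hence (ii) holds at every $b\in P$, with some radius $\lambda_b$. In particular $\tau=0$, and part (1) is proved.

For part (2), let $w\in C^2(P)$ be the restriction of $U^{-2/s}$ to $P$. Fix $b\in P$. By (ii) and Taylor's formula at $b$, as $|X|\to\infty$ in $P$,
\begin{align*}
w(X)&=\frac{|X-b|^2}{\lambda_b^2}\,w\Big(b+\frac{\lambda_b^2(X-b)}{|X-b|^2}\Big)\\
&=\frac{w(b)}{\lambda_b^2}|X|^2+\Big(\nabla w(b)-\frac{2w(b)}{\lambda_b^2}\,b\Big)\cdot X+O(1).
\end{align*}
The left side does not depend on $b$, so neither do the two coefficients on the right. Call them $\kappa>0$ and $-2\kappa X_0$, with $X_0\in P$. Then $\nabla w(b)=2\kappa(b-X_0)$ for all $b\in P$. Since $w>0$, it follows that
\[
w(X)=\kappa\big(t^2+|X-X_0|^2\big)\quad\text{on }P,\qquad\text{for some }t>0.
\]
As $w$ is even in $z_1$, we have $X_0=(x_0,0)$ with $x_0\in\mathbb R^n$. Therefore
\[
u(x,y)=w(x,2\sqrt y)^{-s/2}=c_0\left(\frac t{t^2+4y+|x-x_0|^2}\right)^{s/2},\qquad c_0=(\kappa t)^{-s/2}.
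\]

It remains to identify $c_0$. Evaluate \eqref{IE} at $X_0$, using \eqref{polar} and $\alpha s=N+2p$. After rescaling $r$ by $t$, we get a Beta integral:
\[
c_0^{1-\alpha}=\gamma\omega\int_0^\infty\frac{r^{2p-1}\,dr}{(1+r^2)^{p+N/2}}=\gamma\omega\,\frac{2^{p-1}(p-1)!}{\prod_{j=0}^{p-1}(N+2j)}.
\]
By \eqref{gamma}, this says $c_0^{\alpha-1}=\prod_{j=-p}^{p-1}(N+2j)$.\qed

\end{document}
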